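\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sO}{\widetilde{\mathcal{O}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Res}{Res}

\title{Factoring bivariate polynomials using adjoints and dual bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weimann showed that a bivariate polynomial of degree $d$ can be factored with one univariate factorization and $\cO(d^\omega)$ field operations, once its adjoints of degree $d-2$ are known along a transversal line. We give a short elementary proof, valid over any field, and we also recover his results on absolute factorization. The proof reads the adjoints off the dual of a reduced integral basis. It needs no cohomology, no residues and no form of the Riemann--Roch theorem.
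\end{abstract}

\section{Introduction}

A standard way to factor a polynomial in two variables is to factor it along a line and then decide which of the univariate factors belong together. Lecerf \cite{L} and Ch\`eze and Lecerf \cite{CL} solve this recombination problem by Hensel lifting and linear algebra. Duval \cite{Du} and Ragot \cite{Ra} instead find the components of the curve from the regular functions on its normalization. Weimann \cite{W} connected the two methods by showing that adjoint polynomials give linear equations for the recombinations. In this article we give a simpler proof of his theorems.

\medskip\noindent
\textbf{Main result.} Let $k$ be any field and let $F\in k[x,y]$ have total degree $d$. Throughout, we assume
\[
\mathrm{(H)}\qquad f:=F(0,y)\ \text{ is separable of degree } d .
\]
Let $\mathcal{C}\subset\pp^2$ be the curve of $F$. Let $\Adj$ be the space of adjoint polynomials of degree $d-2$, defined by multiplicity conditions at the singular points of $\mathcal{C}$ and the points infinitely near to them (Definition \ref{def}). Put
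\[
A:=\{H(0,y) : H\in\Adj\}\subset k[y].
\]
We write $s$ and $\bar s$ for the numbers of irreducible factors of $F$ over $k$ and over $\bar k$. Costs are numbers of arithmetic operations in $k$, the symbol $\sO$ hides logarithmic factors, and $2<\omega<3$ is an admissible exponent for matrix multiplication.\footnote{The value $\omega=2$ is also allowed in \cite{W}. Should it be admissible, the bounds hold up to logarithmic factors. This is also what the proof in \cite{W} gives, since its lifting step costs $\sO(d^2)$. In the bounds, $d-s$ and $d-\bar s$ are read as $1$ when they vanish.} The main theorem of \cite{W} is the following.

\begin{thm}\label{t1}
From $F$ and a basis of $A$, the irreducible factors of $F$ over $k$ can be computed deterministically with one factorization of degree $d$ in $k[y]$ and
\[
\cO\big(d^2(d-s)^{\omega-2}\big)\subset\cO(d^\omega)
\]
further operations.
\end{thm}

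An \emph{absolute factorization} of $F$ is a list of pairs $(Q_i,q_i)$, with $Q_i\in k[x,y,t]$ and $q_i\in k[t]$ monic, such that $\prod_i\prod_{q_i(\alpha)=0}Q_i(x,y,\alpha)$ is the decomposition of $F$ into irreducibles over $\bar k$. The next statement contains Theorems 2 and 3 of \cite{W}. The latter has an additional term $d^{(\omega+3)/2}$ in its cost.

\begin{thm}\label{t2}
Let the characteristic of $k$ be $0$ or larger than $d(d-1)$, and let $F$ and a basis of $A$ be given.
\begin{enumerate}
\item[(i)] An absolute factorization of $F$ can be computed deterministically with $\sO(d^2(d-\bar s)^{\omega-2}+\bar s d^3)$ operations.
\item[(ii)] There are computation trees indexed by $c\in k^d$, of cost $\sO(d^2(d-\bar s)^{\omega-2})$, each of which either fails or returns an absolute factorization of $F$. Failure occurs only at the zeros of a nonzero polynomial $S\in\bar k[t_1,\dots,t_d]$ of degree at most $d(d-1)/2$. In particular, a generic $c$ succeeds when $k$ is infinite.
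\end{enumerate}
\end{thm}

Both theorems rest on one fact: modulo $x$, the adjoints and the regular functions on the normalized curve are orthogonal complements (Proposition \ref{key}). The proof in \cite{W}, the only one we know of, passes through differential forms. It uses local duality and Serre duality on the normalization, the dualizing sheaf of $\mathcal{C}$, the Poincar\'e residue sequence, the cohomology of $\pp^2$ and a computation of residues. We replace these by a choice of basis. We take an integral basis over $k[1/x]$ whose poles along $x=0$ are as small as possible. Its members without a pole span the regular functions, and the duals of the other members span $A$. Apart from standard commutative algebra, we quote only the costs of three basic routines, stated in Section \ref{S5}.

The ingredients are classical. Reduced bases and their duals go back to Dedekind and Weber \cite{DW}, who used them to prove the Riemann--Roch theorem; for reduced bases in computer algebra see Hess \cite{He} and Bauch \cite{Ba}. M\v{n}uk \cite{Mn} computes adjoints from an integral basis by duality (see also \cite{BDLP}). Lemma \ref{cond} belongs to Gorenstein's theory of adjoints \cite{Go}, and our proof of it is a variant of Fulton's \cite[Propositions 2.1 and 2.4]{Fu}. Section \ref{S2} and Algorithm 1 are adapted from \cite{W}, and Algorithm 2 follows the pattern of \cite{LR,CL}. What we add is the observation that, for a basis reduced along the very line where recombination takes place, the recombination theorem is just the definition of the dual basis.

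\medskip\noindent
\textbf{Organization.} Section \ref{S2} expresses recombinations through regular functions. Section \ref{S3} describes the adjoints by a bilinear form, and Section \ref{S4} proves the orthogonality. The algorithms and their costs are in Section \ref{S5}. We conclude in Section \ref{S6}.

\section{Recombinations and regular functions}\label{S2}

We may assume that $d\ge2$ and that $F$ is monic in $y$. Its irreducible factors $F_1,\dots,F_s$ can then be taken monic in $y$, and $\deg_yF_j=\deg F_j$. Consider the rings
\[
K:=k(x)[y]/(F),\qquad L:=k[x]_{(x)}[y]/(F),\qquad \Ab:=L/xL=k[y]/(f),
\]
and write $[a]\in\Ab$ for the class of $a\in L$. The algebra $K$ is the product of the fields $k(x)[y]/(F_j)$, which are separable over $k(x)$ by (H). So the integral closure $B$ of $k[1/x]$ in $K$ is a free $k[1/x]$-module of rank $d$. We put
\[
\Eb:=B\cap L .
\]
One may think of $L$ as the functions regular along the line $x=0$, and of $B$ as the functions regular on the rest of the normalized curve. We shall often use that, for $e\in\mathbb{Z}$,
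\begin{equation}\label{cap}
x^ek[1/x]\cap k[x]_{(x)}=\{h\in k[x] : \deg h\le e\},
\end{equation}
which is zero if $e<0$.

\begin{lem}\label{inj}
We have $B\cap xL=0$. In particular, $b\mapsto[b]$ is injective on $\Eb$.
\end{lem}

\begin{proof}
If $b\in B\cap xL$, the non-leading coefficients of its characteristic polynomial over $k(x)$ lie in $k[1/x]\cap xk[x]_{(x)}=0$. Hence $b^d=0$, and $b=0$ since $K$ is reduced.
\end{proof}

\subsection{The rational case}

Let $f_1,\dots,f_n$ be the monic irreducible factors of $f$. The \emph{recombination vector} $\nu^{(j)}\in\{0,1\}^n$ has $i$th coordinate $1$ exactly when $f_i$ divides $F_j(0,y)$. We regard $k^n$ as a subalgebra of $\Ab=\prod_ik[y]/(f_i)$.

\begin{lem}\label{rat}
We have $k^n\cap[\Eb]=\langle\nu^{(1)},\dots,\nu^{(s)}\rangle$.
\end{lem}

\begin{proof}
The $F_j$ are monic and pairwise coprime modulo $x$, so $L=\prod_jk[x]_{(x)}[y]/(F_j)$. The idempotents $\varepsilon_j$ of this product are integral, hence lie in $\Eb$, and $[\varepsilon_j]=\nu^{(j)}$. Conversely, let $b\in\Eb$ with $[b]=(\nu_1,\dots,\nu_n)\in k^n$. Then $\prod_i(b-\nu_i)=0$ by Lemma \ref{inj}. So in each field factor of $K$ the element $b$ is one of the constants $\nu_i$, and $b$ is a $k$-linear combination of the $\varepsilon_j$.
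\end{proof}

\subsection{The absolute case}

This subsection is needed only for Theorem \ref{t2}. Let $\bar F_1,\dots,\bar F_{\bar s}$ be the monic irreducible factors of $F$ over $\bar k$, and let $Z_j$ be the set of roots of $\bar F_j(0,y)$. We view $\Ab\otimes\bar k$ as the algebra of functions on the roots of $f$.

\begin{lem}\label{abs}
The space $[\Eb]\otimes\bar k$ consists of the functions that are constant on each $Z_j$.
\end{lem}

\begin{proof}
The rings $B$ and $L$, and hence $\Eb$, commute with separable algebraic extensions of $k$. So we may take $k$ separably closed. Then $f$ splits and $k^n=\Ab$. The $\bar F_j$ are defined over $k$ by the uniqueness of Hensel lifting, and Lemma \ref{rat} applies.
\end{proof}

\section{Adjoint polynomials as a dual module}\label{S3}

\begin{defn}\label{def}
Resolve $\mathcal{C}$ by a sequence $\pi$ of blow-ups of closed points $p$. Let $m_p$ be the multiplicity at $p$ of the strict transform of $\mathcal{C}$, and $\hat E_p$ the total transform of the exceptional curve over $p$. A plane curve $D$ is \emph{adjoint} if $\pi^*D\ge\sum_p(m_p-1)\hat E_p$. The space $\Adj$ consists of $0$ and the affine equations of the adjoint curves of degree $d-2$.
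\end{defn}

This is the definition of \cite{W}. Taken one blow-up at a time, it reads as follows. There is no condition at a regular point. At a point $p$ of multiplicity $\mu\ge2$, a local equation $H$ is adjoint if it has order at least $\mu-1$ and $H/u^{\mu-1}$ is adjoint to the strict transform at every point above $p$. Here $u$ is an equation of the exceptional curve.

\begin{lem}\label{cond}
Let $p$ be a closed point of $\mathcal{C}$ or of one of its strict transforms. Let $(\Lambda,\mm)$ be the local ring of the ambient surface at $p$, let $T=\Lambda/(\Phi)$ be that of the curve, and let $\wt T$ be the normalization of $T$. Then $H\in\Lambda$ is adjoint at $p$ if and only if $H\wt T\subset T$.
\end{lem}

\begin{proof}
Blow-ups, multiplicities and normalization commute with separable algebraic extensions of $k$, so we may assume $k$ infinite. We use induction on the number of blow-ups needed to resolve $p$. At a regular point both conditions are empty.

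Otherwise let $\mu$ be the multiplicity. For general generators $u,v$ of $\mm$ we have $\Phi=\sum_{i\le\mu}a_iu^{\mu-i}v^i$ with $a_i\in\Lambda$ and $a_\mu$ a unit. Put $w=v/u$. The strict transform has equation $\sum a_iw^i$, and its semilocal ring above $p$ is $T'=T[w]=\sum_{i<\mu}Tw^i\subset\wt T$. We claim that
\begin{equation}\label{one}
\{h\in T : hT'\subset T\}=\mm^{\mu-1}T=u^{\mu-1}T' .
\end{equation}
The second equality is clear from the generators $w^i$, and it gives the inclusion $\supset$ in the first. Now let $hT'\subset T$, and choose $H_i\in\Lambda$ representing $hw^i$ for all $i\ge0$. Then $vH_i\equiv uH_{i+1}\pmod\Phi$. Suppose that the least order $r$ of the $H_i$ is less than $\mu-1$. Then $\Phi\in\mm^{r+2}$, so the classes $h_i\in\mm^r/\mm^{r+1}$ satisfy $Vh_i=Uh_{i+1}$ in $\operatorname{gr}\Lambda=(\Lambda/\mm)[U,V]$. Thus $U^{r+1}$ divides each of the forms $h_i$ of degree $r$, and they all vanish. This contradicts the choice of $r$ and proves (\ref{one}).

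Since $\wt T$ is a $T'$-module, (\ref{one}) shows that $H\wt T\subset T$ if and only if $H\wt T\subset u^{\mu-1}T'$. This says that $H\in\mm^{\mu-1}$ and $(H/u^{\mu-1})\wt T\subset T'$. By induction, it is the adjoint condition.
\end{proof}

For $a$ in $K$ or in $\Ab$, let $\lambda(a)$ be the coefficient of $y^{d-1}$ in the representative of $a$ of degree less than $d$ in $y$. The matrix $(\lambda(y^{i+j}))_{0\le i,j<d}$ has ones on the antidiagonal and zeros above it, so its determinant is $\pm1$. The pairing $(a,b)\mapsto\lambda(ab)$ is therefore perfect on $L$ over $k[x]_{(x)}$, and on $\Ab$ over $k$.

\begin{prop}\label{dual}
We have $\Adj=\{H\in L : \lambda(HB)\subset x^{-1}k[1/x]\}$.
\end{prop}

\begin{proof}
By (H), all singular points of $\mathcal{C}$ lie in the chart $x\ne0$ of $\pp^2$. In this chart the ring of the curve is
\[
R=k[1/x,\,y/x]=\bigoplus_{i<d}k[1/x]\,(y/x)^i\subset K,
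\]
and its normalization is $B$. By (\ref{cap}), the elements $H\in L$ with $x^{2-d}H\in R$ are exactly the polynomials of total degree at most $d-2$, and $x^{2-d}H$ is then the equation in this chart of the corresponding curve of degree $d-2$. So Lemma \ref{cond} gives
\[
\Adj=\{H\in L : x^{2-d}HB\subset R\}.
\]
The coefficient of $(y/x)^{d-1}$ is the form $x^{d-1}\lambda$, which defines a perfect pairing on $R$ by the same antidiagonal argument. Hence $a\in K$ lies in $R$ if and only if $x^{d-1}\lambda(aR)\subset k[1/x]$. As $RB=B$, the condition $x^{2-d}HB\subset R$ becomes $x\lambda(HB)\subset k[1/x]$.
\end{proof}

\section{Recombinations from dual bases}\label{S4}

Let $A^\perp$ be the orthogonal of $A$ in $\Ab$ for the pairing $\lambda(ab)$.

\begin{prop}\label{key}
We have $A^\perp=[\Eb]$.
\end{prop}

\begin{proof}
For $0\ne b\in B$, let $e(b)$ be the least integer $e$ with $x^eb\in L$. It is nonnegative by Lemma \ref{inj}. Choose a $k[1/x]$-basis $b_1,\dots,b_d$ of $B$ for which the sum of the $e_i:=e(b_i)$ is minimal, and put $w_i:=x^{e_i}b_i\in L$.

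The classes $[w_i]$ are linearly independent. Indeed, given a nontrivial relation $\sum c_i[w_i]=0$, take $j$ with $c_j\ne0$ and $e_j$ as large as possible. Replacing $b_j$ by
\[
\sum_ic_ix^{e_i-e_j}b_i=x^{-e_j}\sum_ic_iw_i\ \in\ x^{1-e_j}L
\]
gives a basis of $B$ with a smaller sum, which is impossible. It follows that $(w_i)$ is a basis of $L$ over $k[x]_{(x)}$. Let $(w_i^*)$ be the dual basis of $L$, so that $([w_i])$ and $([w_i^*])$ are dual bases of $\Ab$.

An element $\sum g_ib_i$ of $B$ lies in $L$ if and only if each $x^{-e_i}g_i$ lies in $k[x]_{(x)}$. By (\ref{cap}), this means that $g_i\in k$ when $e_i=0$ and $g_i=0$ otherwise.

An element $H=\sum h_iw_i^*$ of $L$ satisfies $\lambda(Hb_i)=x^{-e_i}h_i$. By Proposition \ref{dual} and (\ref{cap}), it lies in $\Adj$ if and only if each $h_i$ is a polynomial of degree less than $e_i$. Therefore
\[
[\Eb]=\big\langle\,[w_i] : e_i=0\,\big\rangle,\qquad A=\big\langle\,[w_i^*] : e_i>0\,\big\rangle ,
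\]
and each of these spaces is the orthogonal of the other.
\end{proof}

For $H\in A$, write $H/f=\sum_iH_i/f_i$ with $\deg H_i<\deg f_i$, and let $\lambda_i(H)$ be the coefficient of $y^{\deg f_i-1}$ in $H_i$.

\begin{cor}\label{rec}
We have $\dim A\le d-s$, and the recombination vectors form a basis of the solutions $\nu\in k^n$ of
\[
\sum_{i=1}^n\nu_i\lambda_i(H)=0\qquad(H\in A).
\]
\end{cor}

\begin{proof}
In $\Ab$ we have $\nu H=\sum_i\nu_iH_if/f_i$, so the left side is $\lambda(\nu H)$. The solution space is thus $k^n\cap A^\perp$. Now apply Proposition \ref{key} and Lemma \ref{rat}, which also give $\dim A^\perp\ge s$.
\end{proof}

\noindent\textbf{Example.} Let $F=y(y^2-x-1)$ over $\mathbb{Q}$. The curve has two nodes, one of them at infinity, and both lie on $y=0$. Hence $A=\langle y\rangle$. From
\[
\frac yf=\frac0y+\frac{1/2}{y-1}-\frac{1/2}{y+1}
\]
we get the single equation $\nu_2=\nu_3$, and the recombination vectors $(1,0,0)$ and $(0,1,1)$.

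\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{S5}

We use the following standard costs.
\begin{enumerate}
\item[(a)] For univariate polynomials of degree at most $d$, products, divisions, extended gcds, resultants, multipoint evaluation, interpolation and Chinese remaindering (hence partial fractions) cost $\sO(d)$. So does squarefree decomposition in characteristic $0$ or larger than $d$ \cite[Chapters 8--11 and 14]{GG}.
\item[(b)] A factorization of $f$ into pairwise coprime monic factors lifts uniquely to a monic factorization of $F$ modulo $x^N$, at cost $\sO(dN)$. For two factors with a given B\'ezout relation, this holds over any commutative coefficient ring \cite[Sections 15.4 and 15.5]{GG}.
\item[(c)] For $m\le d$, the reduced row echelon form of a matrix with at most $m$ rows and at most $d$ columns costs $\cO(dm^{\omega-1})$ \cite[Chapter 2]{St}.
\end{enumerate}

\subsection{Proof of Theorem \ref{t1}}

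\noindent\textbf{Algorithm 1 (rational factorization).}

\noindent\textbf{Input:} $F$ and a basis of $A$. \quad\textbf{Output:} $F_1,\dots,F_s$.
\begin{itemize}
\item Step 1. Factor $f=f_1\cdots f_n$.
\item Step 2. Form the matrix $M$ with a row $(\lambda_1(H),\dots,\lambda_n(H))$ for each basis vector $H$ of $A$.
\item Step 3. Read a basis of $\ker M$ from the reduced row echelon form of $M$.
\item Step 4. For each of its vectors $\nu$, form $\prod_if_i^{\nu_i}$. Lift the resulting factorization of $f$ modulo $x^{\delta+1}$, where $\delta$ is the largest degree of these products.
\end{itemize}

\begin{proof}[Correctness and cost]
By Corollary \ref{rec}, $\ker M$ is spanned by the $\nu^{(j)}$, which have disjoint supports. The kernel projects isomorphically onto the non-pivot coordinates, so each support contains exactly one non-pivot column. The basis found in Step 3 is the one that projects to the unit vectors, so it consists of the $\nu^{(j)}$. Step 4 therefore lifts the $F_j(0,y)$, and it returns the $F_j$ because $\deg_xF_j\le\deg F_j\le\delta$.

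Put $m=d-s+1$. Then $M$ has fewer than $m$ rows, and $\delta\le m$. So Steps 2 and 4 cost $\sO(dm)$ by (a) and (b), and Step 3 costs $\cO(d^2m^{\omega-2})$ by (c). Finally $\sO(dm)\subset\cO(d^2m^{\omega-2})$, because $m^{3-\omega}\le d^{3-\omega}$ and $\omega>2$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

By Proposition \ref{key} and Lemma \ref{abs}, the space $A^\perp$ has dimension $\bar s$. Each $\theta\in A^\perp$ takes a single value $\theta(Z_j)$ on $Z_j$, and
\[
\chi_\theta(t):=\Res_y(f,t-\theta)=\prod_j\big(t-\theta(Z_j)\big)^{\deg\bar F_j}.
\]
This resultant costs $\sO(d^2)$ by evaluation and interpolation. We call $\theta$ \emph{separating} if $\chi_\theta$ has $\bar s$ distinct roots.

\medskip
\noindent\textbf{Algorithm 2 (absolute factorization).}

\noindent\textbf{Input:} $F$ and a basis of $A$. \quad\textbf{Output:} an absolute factorization of $F$.
\begin{itemize}
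\item Step 1. Compute a basis $\theta_1,\dots,\theta_{\bar s}$ of $A^\perp$.
\item Step 2. Find a separating $\theta\in A^\perp$ and the squarefree decomposition $\chi_\theta=\prod_\delta q_\delta^{\,\delta}$.
\item Step 3. For each $q_\delta\ne1$, compute the monic $g_\delta\in k_\delta[y]$, where $k_\delta=k[t]/(q_\delta)$, that specializes to $\bar F_j(0,y)$ at each root $t=\theta(Z_j)$ of $q_\delta$.
\item Step 4. Lift $f=g_\delta\cdot(f/g_\delta)$ over $k_\delta$ modulo $x^{\delta+1}$. Return the pairs $(Q_\delta,q_\delta)$, where $Q_\delta$ is the lift of $g_\delta$.
\end{itemize}

\begin{proof}[Correctness and cost]
The roots of $q_\delta$ correspond to the factors $\bar F_j$ of degree $\delta$. At such a root, $Q_\delta$ specializes to $\bar F_j$ by the uniqueness of lifting. So the output is correct.

\emph{Step 1.} The number $\lambda(Hy^i)$ is the coefficient of $y^{-i-1}$ in the expansion of $H/f$ in powers of $1/y$. So the $d-\bar s$ equations of $A^\perp$ cost $\sO(d^2)$, and solving them costs $\cO(d^2(d-\bar s)^{\omega-2})$.

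\emph{Step 2, for (ii).} Take $\theta=\sum_{i\le\bar s}c_i\theta_i$, and fail if it is not separating. This costs $\sO(d^2)$. Failure occurs only at the zeros of
\[
S=\prod_{j<l}\ \sum_{i\le\bar s}t_i\big(\theta_i(Z_j)-\theta_i(Z_l)\big),
\]
which is nonzero by Lemma \ref{abs}.

\emph{Step 2, for (i).} Start from $\theta=0$. For $i=1,\dots,\bar s$, replace $\theta$ by $\theta+c\theta_i$, where $c\in\{0,\dots,d(d-1)/2\}$ maximizes the number of distinct roots of $\chi_{\theta+c\theta_i}$. A pair $Z_j,Z_l$ distinguished by $\theta$ or by $\theta_i$ is distinguished by $\theta+c\theta_i$ for all but at most one $c$. There are more candidates than pairs, so a maximizing $c$ keeps all such pairs apart, and the final $\theta$ is separating. The coefficients of $\chi_{\theta+c\theta_i}$ have degree at most $d$ in $c$. Hence $d+1$ resultants, followed by interpolation and multipoint evaluation, give this polynomial for all candidates at cost $\sO(d^3)$. One gcd for each candidate counts its roots. The total is $\sO(\bar sd^3)$.

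\emph{Step 3.} Put $P=\prod_\delta q_\delta$. The Lagrange polynomial
\[
\eta=\frac{P(t)-P(\theta)}{(t-\theta)\,P'(t)}\ \in\ \Ab[t]/(P)
\]
specializes at $t=\theta(Z_j)$ to the indicator function of $Z_j$. Horner's rule gives $\eta$, and then its images modulo all the $q_\delta$, at cost $\sO(d^2)$. At $t=\theta(Z_j)$ we have
\[
\frac{\eta f'\bmod f}{f}=\sum_{\phi\in Z_j}\frac1{y-\phi}=\sum_{i\ge0}\Big(\sum_{\phi\in Z_j}\phi^i\Big)y^{-i-1}.
\]
So one series division and Newton's identities give $g_\delta$ with $\sO(d\delta)$ operations in $k_\delta$.

\emph{Step 4.} Write $g=g_\delta$ and $h=f/g$. A relation $af+bf'=1$ in $k[y]$ gives the B\'ezout relation $(ah+bh')g+(bg')h=1$. By (b), the lifting takes $\sO(d\delta)$ operations in $k_\delta$. Each of these costs $\sO(\deg q_\delta)$, and $\sum_\delta\delta\deg q_\delta=d$. So Steps 3 and 4 cost $\sO(d^2)$ in all.
\end{proof}

\section{Conclusion}\label{S6}

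The regular functions on the normalized curve and the adjoints modulo $x$ are spanned by complementary parts of a pair of dual bases. This accounts for the recombination equations of \cite{W}, over any field and for reducible curves, without differential forms. The bases serve only in the proof and are never computed. We have not addressed the question, raised in \cite{W}, of how fast $A$ itself can be found.

\begin{thebibliography}{99}

\bibitem{Ba} J.-D. Bauch, Lattices over polynomial rings and applications to function fields, arXiv:1601.01361.

\bibitem{BDLP} J. B\"ohm, W. Decker, S. Laplagne and G. Pfister, Local to global algorithms for the Gorenstein adjoint ideal of a curve, arXiv:1505.05040.

\bibitem{CL} G. Ch\`eze and G. Lecerf, Lifting and recombination techniques for absolute factorization, \emph{J. Complexity} 23 (2007), 380--420.

\bibitem{DW} R. Dedekind and H. Weber, Theorie der algebraischen Functionen einer Ver\"anderlichen, \emph{J. Reine Angew. Math.} 92 (1882), 181--290.

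\bibitem{Du} D. Duval, Absolute factorization of polynomials: a geometric approach, \emph{SIAM J. Comput.} 20 (1991), 1--21.

\bibitem{Fu} W. Fulton, Adjoints and Max Noether's Fundamentalsatz, arXiv:math/0209203.

\bibitem{GG} J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, 2nd ed., Cambridge University Press, 2003.

\bibitem{Go} D. Gorenstein, An arithmetic theory of adjoint plane curves, \emph{Trans. Amer. Math. Soc.} 72 (1952), 414--436.

\bibitem{He} F. Hess, Computing Riemann--Roch spaces in algebraic function fields and related topics, \emph{J. Symbolic Comput.} 33 (2002), 425--445.

\bibitem{LR} D. Lazard and R. Rioboo, Integration of rational functions: rational computation of the logarithmic part, \emph{J. Symbolic Comput.} 9 (1990), 113--115.

\bibitem{L} G. Lecerf, New recombination algorithms for bivariate polynomial factorization based on Hensel lifting, \emph{Appl. Algebra Engrg. Comm. Comput.} 21 (2010), 151--176.

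\bibitem{Mn} M. M\v{n}uk, An algebraic approach to computing adjoint curves, \emph{J. Symbolic Comput.} 23 (1997), 229--240.

\bibitem{Ra} J.-F. Ragot, \emph{Sur la factorisation absolue des polyn\^omes}, PhD thesis, Universit\'e de Limoges, 1997.

\bibitem{St} A. Storjohann, \emph{Algorithms for Matrix Canonical Forms}, PhD thesis, ETH Z\"urich, 2000.

\bibitem{W} M. Weimann, Factoring bivariate polynomials using adjoints, \emph{J. Symbolic Comput.} 58 (2013), 77--98. Theorem numbers refer to arXiv:1201.5787.

\end{thebibliography}

\end{document}
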